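\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,width=155mm,top=25mm,bottom=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\inner[1]{\langle #1\rangle}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Two-term asymptotics of the exchange energy of the electron gas on Lipschitz domains}
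\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exchange energy of the free electron gas, as a function of the number of particles, has a volume plus surface expansion on every bounded Lipschitz domain in $\R^n$. The result covers Dirichlet and Neumann conditions and all Riesz exponents $0<s<n$, and it needs no assumption on the billiard flow. Earlier results required a polytope that tiles space and a lower bound on $s$. The corresponding expansion in the Fermi momentum turns out to be equivalent to the two-term Weyl law. We obtain power-saving remainders for arbitrary polytopes, convex domains and $C^{1,\alpha}$ domains. We also show that the Carvalho Corso--Friesecke constraint on generalized gradient approximations is the same for all Lipschitz domains.
\end{abstract}

\section{Introduction and main results}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. We impose Dirichlet or Neumann boundary conditions (BCs). In the symbol $\pm$, the upper sign always refers to Neumann and the lower sign to Dirichlet BCs. Let $\{e_j\}_{j\ge1}$ be any orthonormal eigenbasis of $L^2(\Omega)$, with $-\Delta e_j=\lambda_j^2e_j$ and $0\le\lambda_1\le\lambda_2\le\dots$. For $0<s<n$, the density matrix and the exchange energy of the first $N$ orbitals are
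\[
 S^{(N)}(r,r')=\sum_{j\le N}e_j(r)\overline{e_j(r')},\qquad
 E_x^{(N)}=\int_{\Omega\times\Omega}\frac{|S^{(N)}(r,r')|^2}{|r-r'|^s}\dd r\dd r'.
\]
When $N$ equals $N(\lambda)=\#\{j:\lambda_j\le\lambda\}$, we write $S_\lambda$ and $E_x(\lambda)$ for these objects and call $\lambda$ the Fermi momentum. We also study the semi-local functionals
\[
 F(\lambda)=\int_{\lambda\Omega}f\big(2\rho(r),2\nabla\rho(r)\big)\dd r,\qquad
 \rho(r)=\lambda^{-n}S_\lambda(r/\lambda,r/\lambda).
\]

Let $\omega_n$ be the volume of the unit ball, and set $a_n=\omega_n/(2\pi)^n$ and $b_n=\pm a_{n-1}/4$. The two-term Weyl law is the statement
\begin{equation}\label{eq:weyl}
 N(\lambda)=W(\lambda)+o(\lambda^{n-1}),\qquad
 W(\lambda)\coloneqq a_n|\Omega|\lambda^n+b_n|\partial\Omega|\lambda^{n-1}.
\end{equation}
It holds for smooth domains whose periodic billiard trajectories have measure zero \cite{Ivrii,SV}, and it is open for general smooth domains. The density matrix of the infinite gas is
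\[
 p(z)=\frac1{(2\pi)^n}\int_{|k|\le1}e^{ik\cdot z}\dd k\eqqcolon a_nh_n(|z|).
\]
Writing $z=(z',z_n)$, we define the bulk, finite-size and boundary-layer constants
\begin{gather*}
 c_{x,1}=\int_{\R^n}\frac{p(z)^2}{|z|^s}\dd z,\qquad
 c_{FS}=-\int_{\R^n}\frac{p(z)^2|z_n|}{2|z|^s}\dd z,\\
 c_{BL}=\int_{\R^n}\int_{|z_n|}^\infty p(z',w)\,\frac{p(z',w)\pm2p(z)}{2|z|^s}\dd w\dd z,
\end{gather*}
and $c_{x,2}=c_{FS}+c_{BL}$. Carvalho Corso \cite[Theorem 1.1]{C} proved that
\begin{equation}\label{eq:corso}
 E_x(\lambda)=c_{x,1}|\Omega|\lambda^{n+s}+c_{x,2}|\partial\Omega|\lambda^{n-1+s}+o(\lambda^{n-1+s})
\end{equation}
if $\Omega$ is a polytope that strictly tessellates $\R^n$ by reflections and $s>\frac{n-1}2-\frac{n-1}{n+1}$. He also proved a periodic analogue. Our main result removes both restrictions. It involves one more constant,
\[
 \kappa=\frac{n+s}{n}\,\frac{c_{x,1}}{a_n},
\]
which is the derivative of the bulk exchange energy with respect to the density.

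\begin{theorem}[Asymptotics of the exchange energy]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $0<s<n$. Set $\Lambda=(N/(a_n|\Omega|))^{1/n}$. Then, as $N\to\infty$,
\begin{equation}\label{eq:mainN}
 E_x^{(N)}=c_{x,1}|\Omega|\Lambda^{n+s}+(c_{x,2}-\kappa b_n)|\partial\Omega|\Lambda^{n-1+s}+o(\Lambda^{n-1+s}),
\end{equation}
uniformly in the choice of the eigenbasis. Moreover, as $\lambda\to\infty$,
\begin{equation}\label{eq:mainlambda}
 E_x(\lambda)=c_{x,1}|\Omega|\lambda^{n+s}+c_{x,2}|\partial\Omega|\lambda^{n-1+s}
 +\kappa\lambda^s\big(N(\lambda)-W(\lambda)\big)+o(\lambda^{n-1+s}).
\end{equation}
In particular, for each $s\in(0,n)$, the expansion \eqref{eq:corso} holds if and only if \eqref{eq:weyl} holds.
\end{theorem}

The remainders improve under further assumptions on the boundary. By a \emph{polytope} we mean a bounded Lipschitz domain, convex or not, whose boundary lies in finitely many hyperplanes. For the whole paper we fix an exponent $\theta$ with
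\[
 0<\theta\le s\qquad\text{and}\qquad\theta<1.
\]

\begin{theorem}[Remainder estimates]\label{thm:remainder}
The remainders in \eqref{eq:mainN} and \eqref{eq:mainlambda} are $\cO(\Lambda^{n-1+s-\delta})$ and $\cO(\lambda^{n-1+s-\delta})$ in the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is a polytope and $\delta=\theta$.
\item $\Omega$ is of class $C^{1,\alpha}$ with $0<\alpha\le1$, or $\Omega$ is convex and $\alpha=1$. Here $\delta=\alpha\theta/(80n+200)$.
\item $\Omega$ is a fundamental parallelepiped of a lattice, the BCs are periodic, $b_n$ and $c_{BL}$ are replaced by $0$, and $\delta<\min\{s,1\}$.
\end{enumerate}
\end{theorem}

For polytopes, the remainder in \eqref{eq:mainlambda} is thus $\cO(\lambda^{n-1})$ if $s<1$ and $\cO(\lambda^{n-2+s+\epsilon})$ if $s\ge1$. Up to $\epsilon$, the latter is the size one expects from the edges. We have not tried to optimize the exponent in (ii).

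For the next result, let $\mathbf n(r')$ be the inward unit normal at $r'\in\partial\Omega$, and put
\[
 \nu_0=2a_n(1,0)\in\R\times\R^n,\qquad
 \nu_1(t,r')=2a_n\big(h_n(2t),2h_n'(2t)\mathbf n(r')\big).
\]

\begin{theorem}[Asymptotics of semi-local functionals]\label{thm:semilocal}
Let $\Omega$ be a bounded Lipschitz domain. Let $f:[0,\infty)\times\R^n\to\R$ be Borel, and continuous on $(0,\infty)\times\R^n$. Assume that for some $\alpha>0$, $1\le\gamma<2$ and $c_f\in\R$,
\begin{enumerate}[label=(\alph*)]
\item $f(\nu_0+(a,b))=f(\nu_0)+c_fa+\cO(|(a,b)|^{1+\alpha})$ as $(a,b)\to0$;
\item $|f(a,b)|\le C(1+|b|)^\gamma$, locally uniformly in $a\in[0,\infty)$.
\end{enumerate}
Then
\[
 F(\lambda)=f(\nu_0)|\Omega|\lambda^n+c(f,\Omega)\lambda^{n-1}+2c_f\big(N(\lambda)-W(\lambda)\big)+o(\lambda^{n-1}),
\]
where $c(f,\Omega)=\int_{\partial\Omega}\int_0^\infty\big[f(\nu_0\pm\nu_1(t,r'))-f(\nu_0)\big]\dd t\dd\cH^{n-1}(r')$.
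\end{theorem}

The hypotheses on $f$ are not comparable with those of \cite[Theorem 1.2]{C}. We impose (b) because $\nabla\rho$ may be unbounded near a Lipschitz boundary.

\begin{remark*}[Tessellating polytopes]
For the domains of \cite{C} one has $N(\lambda)-W(\lambda)=\cO(\lambda^{n-1-\frac{n-1}{n+1}})$; see \cite{Berard} and \cite[Theorem 1.4]{C}. Theorem~\ref{thm:remainder} then gives \eqref{eq:corso} for all $0<s<n$, with remainder $\cO(\lambda^{n-1+\epsilon}+\lambda^{n-1+s-\frac{n-1}{n+1}})$.

The second of these terms also occurs in the proof in \cite{C}, but it is missing from the exponent $r(n,s)$ stated in the arXiv version. Some term of this kind is necessary. For the square $(0,\pi)^2$, $4(N(\lambda)-W(\lambda))$ equals the error in the Gauss circle problem up to $\cO(1)$, and that error is not $o(\lambda^{1/2})$ \cite{Hardy}. By Theorem~\ref{thm:remainder}(i), the remainder in \eqref{eq:corso} is therefore not $o(\lambda^{s+1/2})$ when $s>1/2$. The stated exponent $r(2,s)=\max\{s,7/6,1+s/6\}$ is smaller than $s+1/2$ when $s>2/3$.
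\end{remark*}

\textit{Applications to quantum mechanics and DFT.}
Take $n=3$, $s=1$ and Dirichlet BCs. The constants were computed in \cite{CF} (see also \cite{C}):
\begin{equation}\label{eq:constants}
 c_{x,1}=\frac1{4\pi^3},\qquad c_{FS}=-\frac1{24\pi^2},\qquad c_{BL}=-\frac{\log2}{12\pi^2}.
\end{equation}
Hence $\kappa=2/\pi$, while $b_3=-1/(16\pi)$. Place $2N=\bar\rho\,|\Omega|L^3$ free electrons in the container $L\Omega$, with the $N$ lowest orbitals doubly occupied. Their exchange energy is $-E_x^{(N)}/L$. By \eqref{eq:mainN}, at fixed $\bar\rho$ it equals
\[
 -c_x\bar\rho^{4/3}|\Omega|L^3-\frac{1-\log2}4\,\bar\rho\,|\partial\Omega|L^2+o(L^2),
 \qquad c_x=\frac34\Big(\frac3\pi\Big)^{1/3}.
\]
So the surface energy found for boxes in \cite{CF} is the same for every Lipschitz container.

In density functional theory (DFT), a generalized gradient approximation (GGA) of the exchange energy has the form $E_x^{\rm GGA}[\rho]=-c_x\int\rho^{4/3}F_x(|\nabla\rho|/\rho^{4/3})$. The terms containing $N(\lambda)-W(\lambda)$ cancel when we compare it with the exact exchange energy. The following statement is therefore unconditional.

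\begin{corollary}[Integral constraint for GGAs]\label{cor:gga}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with Dirichlet BCs, let $s=1$, and let $\rho_\lambda(r)=2S_\lambda(r,r)$. Let $F_x\in C([0,\infty))$ grow at most linearly and satisfy $F_x(\tau)=1+\cO(\tau^2)$ as $\tau\to0$. Then $E_x^{\rm GGA}[\rho_\lambda]=-E_x(\lambda)+o(\lambda^3)$ if and only if
\begin{equation}\label{eq:constraint}
 \int_0^\infty\bigg[1-(1-h_3(\tau))^{\frac43}F_x\bigg(\frac{2(3\pi^2)^{\frac13}|h_3'(\tau)|}{(1-h_3(\tau))^{\frac43}}\bigg)\bigg]\dd\tau=\frac\pi3(1+2\log2).
\end{equation}
\end{corollary}

Condition \eqref{eq:constraint} is the constraint \cite[(1.14)]{CF}.\footnote{In \cite[Corollary 1.3]{C} it is printed with $1+\log2$ in place of $1+2\log2$.} The hypotheses hold for the local density approximation and for the functionals of \cite{Becke,PBE}.

\textit{Proof strategy.}
On a general domain, the wave kernel near a point $r$ is explicit only for times shorter than the distance $d_\Omega(r)$ to the boundary. This determines the density and the exchange energy density at $r$ up to a relative error $(\lambda d_\Omega(r))^{-1}$. That error is not integrable across the boundary layer, so it hides the surface term. The main point of this paper is that the two errors are proportional to each other, up to a term that is integrable.

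\begin{theorem}[Exchange energy density]\label{thm:pointwise}
Let $\Omega$ be a bounded Lipschitz domain. There is $C=C(\Omega,s,\theta)$ such that for all $\lambda\ge2$ and $r\in\Omega$,
\[
 \bigg|\int_\Omega\frac{|S_\lambda(r,r')|^2}{|r-r'|^s}\dd r'-c_{x,1}\lambda^{n+s}
 -\kappa\lambda^s\big(S_\lambda(r,r)-a_n\lambda^n\big)\bigg|
 \le\frac{C\lambda^{n+s}}{(1+\lambda d_\Omega(r))^{1+\theta}}.
\]
\end{theorem}

To prove this, we split the interaction into dyadic pieces and expand around the free kernel. Localized $L^2$ estimates control the quadratic term. The mean value property of eigenfunctions turns the linear term into the diagonal of a function of the Laplacian. The jump of that function at the Fermi level produces $\kappa$, and the rest is a superposition of Riesz means, which obey better bounds than the density. The density itself integrates to $N$ exactly. Theorem~\ref{thm:main} then follows by comparing $\Omega$ with its tangent half-space at almost every boundary point.

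\textit{Related works.}
The leading term of the exchange energy was derived by Friesecke \cite{Friesecke} for boxes and by Schmidt \cite{Schmidt} for general domains. The surface term and the GGA constraint are due to Carvalho Corso and Friesecke \cite{CF}, who treated boxes at fixed particle number. The extension to tessellating polytopes, and the constants $c_{FS}$, $c_{BL}$ and $c(f,\Omega)$ in general dimension, are from \cite{C}. That paper also sketches the semi-local expansion for smooth domains satisfying \eqref{eq:weyl}. We know of no earlier proof of the surface term of the exact exchange energy on any other domain.

On Lipschitz domains, two-term asymptotics were proved by Brown \cite{Brown} for the heat trace and by Frank and Larson \cite{FL1,FL2} for Riesz means of positive order. We use two ideas from these works. One is to compare with a half-space where the boundary is nearly flat. The other, from \cite{FL2}, is that pointwise remainders of Riesz means are integrable across the boundary layer. Those papers concern traces of functions of the Laplacian, whereas $E_x$ is quadratic and non-local in the spectral function. Our Tauberian step is a form of the classical wave equation method (see \cite{Safarov,FL2}), combined with a trace estimate of Agmon and H\"ormander \cite{AH}.

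\textit{Structure of the paper.}
Section~\ref{sec:wave} compares the wave kernel of $\Omega$ with those of the whole space and of a half-space. Section~\ref{sec:spectral} turns these comparisons into estimates for the spectral function. The results above are proved in Section~\ref{sec:functionals}. Appendix~\ref{sec:appendix} contains two standard lemmas.

\subsection*{Notation}
We write $B_R(r)$ for the open ball, $B_R=B_R(0)$, and $\chi_V$ for the indicator function of $V$. For open $V\subset\R^n$, let $d_V(r)=\dist(r,\R^n\setminus V)$ and $A_V=\sqrt{-\Delta_V}$, with the chosen BCs. Functions on $V$ are extended by zero, and $\norm\cdot$ and $\inner{\cdot,\cdot}$ refer to $L^2(\R^n)$. The Fourier transform is $\widehat g(k)=\int g(r)e^{-ik\cdot r}\dd r$. For radial $g$, we write $\widehat g(\mu)$ for its value on $|k|=\mu$. Constants in $\lesssim$ and $\cO$ never depend on $N$, $\lambda$ or the eigenbasis. We use the classical bounds
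\begin{equation}\label{eq:decay}
 |p(z)|+|\nabla p(z)|\lesssim(1+|z|)^{-\frac{n+1}2},\qquad
 |j_n(z)|\lesssim(1+|z|)^{-\frac{n-1}2},
\end{equation}
where $j_n(z)$ is the average of $e^{ik\cdot z}$ over $|k|=1$.

\section{Wave kernel on Lipschitz domains}\label{sec:wave}

From now on we fix $N$ and $\lambda\ge2$ with $\lambda_N\le\lambda\le\lambda_{N+1}$ (where $\lambda_0=0$), and we work on the dilated domain
\[
 U=\lambda\Omega.
\]
A \emph{model} $M$ is either $\R^n$ or an open half-space $H$. If $\sigma$ is the reflection in $\partial H$, then for bounded Borel $G$ and $g\in L^2(H)$,
\begin{equation}\label{eq:images}
 G(A_H)g=\chi_H\,G(A_{\R^n})(g\pm g\circ\sigma).
\end{equation}
We first consider the case where $U$ agrees with a model in a ball.

\begin{lemma}[Locality]\label{lem:local}
Suppose that $U\cap B_D(r)=M\cap B_D(r)$, and let $g\in L^2(U\cap B_R(r))$ with $R<D$. Then $\cos(tA_U)g=\cos(tA_M)g$ for $|t|<D-R$.
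\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty(U\cap B_R(r))$. By Lemma~\ref{lem:speed}, $v(t)=\cos(tA_M)g$ has compact support in $B_D(r)$ for $|t|<D-R$. Both form domains are stable under smooth cut-offs, and they have the same elements with compact support in $B_D(r)$. So $v$ is also a finite-energy weak solution of the wave equation on $U$. Such solutions are unique.
\end{proof}

Near a Lipschitz boundary the agreement is only approximate.

\begin{lemma}[Nearly flat boundary]\label{lem:nearflat}
Let $r_0\in\partial H$, $T\ge1$ and $0<\beta\le1$. Suppose that $(U\triangle H)\cap B_{3T}(r_0)$ lies within distance $\beta$ of $\partial H$. If $g\in C_c^\infty(B_T(r_0))$ and $d_H>2\beta$ on $\supp g$, then
\[
 \norm{\cos(tA_U)g-\cos(tA_H)g}\lesssim T^2\beta^{1/2}\norm g_{H^3}\qquad\text{for }|t|\le T.
\]
\end{lemma}

\begin{proof}
Take $r_0=0$ and $H=\{r_n>0\}$, and let $\Sigma=\{|r_n|\le2\beta\}$. The free wave $v(t)=\cos(tA_{\R^n})(g\pm g\circ\sigma)$ is smooth and supported in $B_{2T}$ for $|t|\le T$. It satisfies $\norm{v(t)}_{H^3}\le2\norm g_{H^3}$ and $\chi_Hv(t)=\cos(tA_H)g$. The Sobolev inequality in the variable $r_n$ gives
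\[
 \norm v_{L^2(\Sigma)}+\norm{\nabla v}_{L^2(\Sigma)}+\norm{\partial_t^2v}_{L^2(\Sigma)}
 \lesssim\beta^{1/2}\norm g_{H^3}\eqqcolon\varepsilon.
\]
For Neumann BCs put $\tilde v=\chi_Uv$. For Dirichlet BCs put $\tilde v=\vartheta(r_n/\beta)v$, where $\vartheta$ is smooth, vanishes on $(-\infty,3/2]$ and equals $1$ on $[2,\infty)$. In both cases $\tilde v(t)$ lies in the form domain on $U$, its initial data are $(g,0)$, and $\norm{\tilde v-\chi_Hv}\lesssim\varepsilon$. We claim that for $\psi$ in the form domain,
\[
 \ell_t(\psi)\coloneqq\int_U\big(\psi\,\partial_t^2\tilde v+\nabla\psi\cdot\nabla\tilde v\big)
 \qquad\text{satisfies}\qquad|\ell_t(\psi)|\lesssim\varepsilon\norm\psi_{H^1(U)}.
\]

In the Neumann case, extend $\psi$ to an element of $H^1(\R^n)$. The extension operator of $\Omega$ is bounded on both $L^2$ and $H^1$ \cite[Chapter VI]{Stein}, so its rescaled version is bounded uniformly in $\lambda\ge2$. Since $v$ is even, $\int_H(\psi\,\partial_t^2v+\nabla\psi\cdot\nabla v)=0$. Subtracting this from $\ell_t(\psi)$ leaves integrals over subsets of $\Sigma$, which proves the claim.

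In the Dirichlet case, $\int_U(\psi\,\partial_t^2v+\nabla\psi\cdot\nabla v)=0$, and $\tilde v=v$ on $U\setminus\Sigma$. Since $v$ is odd, $\beta^{-1}\norm v_{L^2(\Sigma)}\lesssim\norm{\nabla v}_{L^2(\Sigma)}$. This controls the term containing $\vartheta'$, and the claim follows again.

By Duhamel's formula,
\[
 \tilde v(t)-\cos(tA_U)g=\int_0^t\frac{\sin((t-\tau)A_U)}{A_U}\,\ell_\tau\dd\tau.
\]
The claim says that $\norm{(1+A_U^2)^{-1/2}\ell_\tau}\lesssim\varepsilon$. As $(1+\mu^2)^{1/2}|\sin(t\mu)|/\mu\le1+|t|$, the right-hand side has norm $\lesssim T^2\varepsilon$.
\end{proof}

\section{Asymptotics of the spectral function}\label{sec:spectral}

Let $u_j=\lambda^{-n/2}e_j(\cdot/\lambda)$ be the eigenfunctions on $U$, and let $P_U$ project onto the span of $u_1,\dots,u_N$. Then $P_U$ commutes with $A_U$, and
\begin{equation}\label{eq:shell}
 \chi_{[0,1)}(A_U)\le P_U\le\chi_{[0,1]}(A_U).
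\end{equation}
For a model let $P_M=\chi_{[0,1]}(A_M)$. Its kernel is $p(r-r')$ if $M=\R^n$, and $p(r-r')\pm p(r-\sigma r')$ if $M=H$. For $V\in\{U,M\}$ we set
\[
 \rho_V(r)=P_V(r,r),\qquad\cE_V(r)=\int_V\frac{|P_V(r',r)|^2}{|r-r'|^s}\dd r'.
\]
On a bounded Lipschitz domain, the heat kernel at time $t\le1$ is $\cO(t^{-n/2})$ for both BCs \cite[Chapter 2]{Davies}. Taking $t=\lambda^{-2}$, we obtain
\begin{equation}\label{eq:bounded}
 \norm{P_V(\cdot,r)}^2=\rho_V(r)\lesssim1,\qquad|P_V(r',r)|\lesssim1,\qquad\cE_V(r)\lesssim1.
\end{equation}
For real $G\in C^2([0,1])$, let $[G]_V$ be the kernel of $G(A_V)P_V$, and put
\[
 \cD_G=G(A_U)P_U-G(A_M)P_M.
\]

\subsection{\texorpdfstring{$L^2$}{L2} estimates}

\begin{lemma}[Tauberian estimates]\label{lem:tauber}
Let $T\ge1$, and let $g,g'\in L^2(U\cap M)$ be supported in balls of radii $R,R'$. Put $\varepsilon(g)=\sup_{|t|\le T}\norm{\cos(tA_U)g-\cos(tA_M)g}$. Then
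\begin{equation}\label{eq:taubA}
 \norm{\cD_Gg}\lesssim\norm G_{C^1}\big((R/T)^{1/2}\norm g+T\varepsilon(g)\big).
\end{equation}
If $\varepsilon(g)=\varepsilon(g')=0$, then also
\begin{align}
 |\inner{g',\cD_Gg}|&\lesssim\norm G_{C^1}(RR')^{1/2}T^{-1}\norm g\,\norm{g'},\label{eq:taubB}\\
 |\inner{g,\cD_Gg}|&\lesssim\big(|G'(1)|+\norm{G''}_{L^1}\big)RT^{-2}\norm g^2\qquad\text{if }G(1)=0.\label{eq:taubC}
\end{align}
The constants depend only on $n$.
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\eta\ge0$ with $\int\eta=1$, $\eta>0$ on $[-1,1]$ and $\supp\widehat\eta\subset[-1,1]$. Let $\eta_T=T\eta(T\,\cdot)$. If $\Phi$ is even and $\widehat\Phi\in L^1$ is supported in $[-T,T]$, Fourier inversion gives
\begin{equation}\label{eq:band}
 \norm{\Phi(A_U)g-\Phi(A_M)g}\le\norm{\widehat\Phi}_{L^1}\,\varepsilon(g).
\end{equation}

\emph{Spectral windows.} For $\mu\in\R$ let $\Phi_\mu(\tau)=\eta(T(\tau-\mu))+\eta(T(\tau+\mu))$. Then $\norm{\widehat{\Phi_\mu}}_{L^1}\lesssim1$, and $\norm{\Phi_\mu(A_M)g}^2\lesssim(R/T)\norm g^2$ by Lemma~\ref{lem:trace}. The weight $k_\mu(\tau)=(1+T|\tau-\mu|)^{-1}$ satisfies $k_\mu^2\lesssim\sum_{j\in\Z}(1+|j|)^{-2}\Phi_{\mu+j/T}^2$. Together with \eqref{eq:band}, this yields
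\begin{equation}\label{eq:window}
 \norm{k_\mu(A_V)g}\lesssim(R/T)^{1/2}\norm g+\varepsilon(g),\qquad V\in\{U,M\}.
\end{equation}

\emph{Projections.} For $0\le\mu\le1$ let $\chi_\mu=\chi_{[-\mu,\mu]}$. On $[0,\infty)$ we have $|\chi_\mu-\chi_\mu*\eta_T|\lesssim k_\mu^2$. Hence
\[
 \chi_\mu(A_V)-(\chi_\mu*\eta_T)(A_V)=k_\mu(A_V)\,B\,k_\mu(A_V)
\]
for an operator $B$ of norm $\lesssim1$. By \eqref{eq:shell} and $k_1(1)=1$, the same is true for $\mu=1$ with $P_V$ in place of $\chi_1(A_V)$. The Fourier transform of $\chi_\mu*\eta_T$ is supported in $[-T,T]$ and has $L^1$ norm $\lesssim T$. So \eqref{eq:band} and \eqref{eq:window} give the bounds \eqref{eq:taubA} and \eqref{eq:taubB} for the operators $\chi_\mu(A_U)-\chi_\mu(A_M)$ and $P_U-P_M$, uniformly in $\mu$. For general $G$ we use
\[
 G(A_V)P_V=G(1)P_V-\int_0^1G'(\mu)\chi_\mu(A_V)\dd\mu.
\]

\emph{Riesz means.} Let $t_\mu(\tau)=(\mu-|\tau|)_+$. This function is $1$-Lipschitz. Given $\tau\ge0$, it is affine within distance $\min\{\tau,|\tau-\mu|\}$ of $\tau$. Since $\eta$ is even, it follows that $|t_\mu-t_\mu*\eta_T|\lesssim T^{-1}(k_0^2+k_\mu^2)$ on $[0,\infty)$. If $\varepsilon(g)=0$, then \eqref{eq:band} and \eqref{eq:window} give
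\[
 |\inner{g,(t_\mu(A_U)-t_\mu(A_M))g}|\lesssim RT^{-2}\norm g^2.
\]
When $G(1)=0$, Taylor's formula shows that $G(A_V)P_V=-G'(1)t_1(A_V)+\int_0^1G''(\mu)t_\mu(A_V)\dd\mu$. This proves \eqref{eq:taubC}.
\end{proof}

\subsection{Pointwise estimates}

The next lemma lets us recover kernels from scalar products.

\begin{lemma}[Mean value property]\label{lem:mean}
Let $\phi\in L^1(\R^n)$ be real and radial, with compact support in $B_R$. Let $r\in U$ and $U\cap B_R(r)=M\cap B_R(r)$. Put $\phi_r=\phi(\cdot-r)$ if $M=\R^n$, and $\phi_r=\chi_H(\phi(\cdot-r)\pm\phi(\cdot-\sigma r))$ if $M=H$. Then $\phi_r$ vanishes outside $U\cap B_R(r)$, and
\[
 \int[G]_V(r',r'')\,\phi_r(r'')\dd r''=[G\widehat\phi\,]_V(r',r),\qquad V\in\{U,M\},\ r'\in V.
\]
\end{lemma}

\begin{proof}
Suppose that $-\Delta u=\mu^2u$ in $B_R(r)$. The average of $u$ over rotations about $r$ is a smooth radial solution, so it equals $u(r)j_n(\mu(\cdot-r))$. Therefore $\int u\,\phi(\cdot-r)=\widehat\phi(\mu)u(r)$. If $M=\R^n$, we apply this to the $\overline{u_j}$ and to plane waves.

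If $M=H$, note that $|r''-r|\le|r''-\sigma r|$ for $r''\in H$. This gives the support property, and it shows that $\sigma$ maps $B_R(r)\setminus H$ into $B_R(r)$. The even (Neumann) or odd (Dirichlet) reflection of $u_j$ is thus defined on $B_R(r)$, and it is a weak solution there. We apply the same identity to these reflections and to even or odd combinations of plane waves.
\end{proof}

Fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. Then $\widehat\phi\ge1/2$ on $[0,1]$. If $r,r'\in U$ and $U$ agrees with $M$ on $B_1(r)\cup B_1(r')$, the lemma gives
\begin{equation}\label{eq:recover}
\begin{aligned}
 P_U(\cdot,r)-P_M(\cdot,r)&=\cD_{1/\widehat\phi}\,\phi_r,\\
 [G]_U(r',r)-[G]_M(r',r)&=\inner{\phi_{r'},\cD_{G/\widehat\phi^2}\,\phi_r}.
\end{aligned}
\end{equation}

\begin{proposition}[Comparison with an exact model]\label{prop:exact}
Let $r\in U$ and $D\ge6$, and suppose that $U\cap B_D(r)=M\cap B_D(r)$. Then $Z=P_U(\cdot,r)-P_M(\cdot,r)$ satisfies, for all $R\ge1$,
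\begin{equation}\label{eq:Z}
 \norm Z\lesssim D^{-1/2},\qquad
 \norm Z_{L^2(B_R(r))}\lesssim R^{1/2}D^{-1},\qquad
 \sup_{B_1(r)}|Z|\lesssim D^{-1}.
\end{equation}
If $G(1)=0$, then
\begin{equation}\label{eq:riesz}
 |[G]_U(r,r)-[G]_M(r,r)|\lesssim\big(\norm{G'}_{L^\infty}+\norm{G''}_{L^1}\big)D^{-2}.
\end{equation}
If $M=\R^n$, then also $|\nabla\rho_U(r)|\lesssim D^{-1}$. The constants depend only on $n$.
\end{proposition}

\begin{proof}
Take $T=D/2$. By Lemma~\ref{lem:local}, $\varepsilon(g)=0$ for all $g\in L^2(U\cap B_{D/3}(r))$. We now insert \eqref{eq:recover} into Lemma~\ref{lem:tauber}.

The first bound in \eqref{eq:Z} is \eqref{eq:taubA}. The second follows from \eqref{eq:taubB} by duality if $R\le D/3$, and from the first bound otherwise. The third is \eqref{eq:taubB} with $g'=\phi_{r'}$. Estimate \eqref{eq:riesz} is \eqref{eq:taubC} for $G/\widehat\phi^2$, since $\norm G_{L^\infty}\le\norm{G'}_{L^\infty}$. Finally, for $M=\R^n$,
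\begin{equation}\label{eq:grad}
 \nabla(\rho_U-\rho_M)(r)=2\re\inner{\nabla_r\phi_r,\cD_{1/\widehat\phi^2}\,\phi_r},
\end{equation}
and \eqref{eq:taubB} applies once more.
\end{proof}

\begin{proposition}[Comparison with a nearby half-space]\label{prop:approx}
Let $K\ge2$, $T=K^{4n+10}$ and $r_0\in\partial H$. Suppose that $(U\triangle H)\cap B_{3T}(r_0)$ lies within distance $T^{-7}$ of $\partial H$. Then for $r\in B_K(r_0)$ with $d_H(r)\ge1/K$,
\[
 |\rho_U(r)-\rho_H(r)|+|\nabla\rho_U(r)-\nabla\rho_H(r)|+|\cE_U(r)-\cE_H(r)|\lesssim K^{-1}.
\]
\end{proposition}

\begin{proof}
Let $l=1/(4K)$, so that $B_{2l}(r)\subset U\cap H$. Replace $\phi$ by $l^{-n}\phi(\cdot/l)$. Then \eqref{eq:recover} holds for $r'\in B_l(r)$, and \eqref{eq:grad} holds with $M=H$. The functions $G=1/\widehat\phi$ and $G=1/\widehat\phi^2$ are bounded in $C^1([0,1])$ uniformly in $l$. For both of them, \eqref{eq:taubA} and Lemma~\ref{lem:nearflat} with $\beta=T^{-7}$ give
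\[
 \norm{\cD_G\phi_r}\lesssim\big(T^{-1/2}+T^3\beta^{1/2}\big)\norm{\phi_r}_{H^3}\lesssim K^{\frac n2+3}T^{-1/2}.
\]
Let $Z=P_U(\cdot,r)-P_H(\cdot,r)$. Since $\norm{\phi_{r'}}_{H^1}\lesssim K^{n/2+1}$, we obtain
\[
 \norm Z+\sup_{B_l(r)}|Z|+|\nabla(\rho_U-\rho_H)(r)|\lesssim K^{n+4}T^{-1/2}=K^{-n-1}.
\]
This proves the bounds on the density. By \eqref{eq:bounded} and Cauchy--Schwarz,
\[
 |\cE_U(r)-\cE_H(r)|\lesssim\sup_{B_l(r)}|Z|+l^{-s}\norm Z\lesssim K^{-1}.\qedhere
\]
\end{proof}

\section{Asymptotics of functionals}\label{sec:functionals}

We begin with coordinates for the boundary layer. Choose a finite smooth partition of unity on $\overline\Omega$ by nonnegative compactly supported functions. One member is supported in $\Omega$. Each other member $\zeta$ has the following property, for some $c_0>0$ and in suitable orthonormal coordinates: on the $c_0$-neighbourhood of $\supp\zeta$, the domain $\Omega$ agrees with the region above the graph of a Lipschitz function $\Gamma:\R^{n-1}\to\R$.

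Fix such a $\zeta$, and let $Y$ be the projection of its support to $\R^{n-1}$. For $t>0$ and a point $y\in Y$ where $\Gamma$ is differentiable, put
\[
 J(y)=\sqrt{1+|\nabla\Gamma(y)|^2},\qquad r_0=\lambda(y,\Gamma(y)),\qquad r=r(y,t)=r_0+(0,tJ(y)).
\]
Let $H$ be the half-space above the tangent plane of the dilated graph at $r_0$. Then $d_H(r)=t$, and
\begin{equation}\label{eq:dist}
 t\lesssim d_U(r)\lesssim t\qquad\text{whenever }\zeta(r/\lambda)\ne0.
\end{equation}
For $Q\in L^1(U)$, Fubini's theorem gives
\begin{equation}\label{eq:coords}
 \lambda^{1-n}\int_U\zeta(r/\lambda)Q(r)\dd r=\int_Y\int_0^\infty\zeta\big(r(y,t)/\lambda\big)\,Q\big(r(y,t)\big)\dd t\,J(y)\dd y,
\end{equation}
and $J\dd y$ is the surface measure on the graph. We also use the bound $|\{r\in U:d_U(r)\le t\}|\lesssim t\lambda^{n-1}$.

To measure flatness, let
\[
 \beta(y,l)=\sup_{|h|\le l}|\Gamma(y+h)-\Gamma(y)-\nabla\Gamma(y)\cdot h|.
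\]
Given $K\ge2$ with $T=K^{4n+10}\le c_0\lambda/4$, call $y$ \emph{good} if $\lambda\beta(y,3T/\lambda)\le T^{-7}$. Then Proposition~\ref{prop:approx} applies at $r=r(y,t)$ provided that
\begin{equation}\label{eq:good}
 y\text{ is good},\qquad1/K\le t<K/J(y),\qquad\zeta(r/\lambda)\ne0.
\end{equation}
By Rademacher's theorem, for fixed $K$ almost every $y$ is good for all large $\lambda$.

Finally, $\rho_H(r)=a_n\pm p(0,2t)$. Fourier inversion in the last variable gives $\int_\R p(0,t)\dd t=a_{n-1}$, so
\begin{equation}\label{eq:bn}
 \int_0^\infty\big(\rho_H(r)-a_n\big)\dd t=b_n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:semilocal}}

Let $N=N(\lambda)$, and define
\[
 Q_V^f=f(2\rho_V,2\nabla\rho_V)-f(\nu_0)-2c_f(\rho_V-a_n).
\]
Since $\int_U\rho_U=N(\lambda)$, we must show that
\begin{equation}\label{eq:semigoal}
 \lambda^{1-n}\int_UQ_U^f\longrightarrow c(f,\Omega)-2c_fb_n|\partial\Omega|.
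\end{equation}
Apply Proposition~\ref{prop:exact} with $M=\R^n$ and $D=d_U(r)$. With assumption (a), it gives $|Q_U^f|\lesssim d_U^{-1-\alpha}$ wherever $d_U$ exceeds a suitable constant. The interior member of the partition therefore contributes $\cO(\lambda^{-\alpha})$. By \eqref{eq:dist}, the integrand in \eqref{eq:coords} with $Q=Q_U^f$ is $\cO(t^{-1-\alpha})$ for $t$ larger than some $t_0$.

For $t\le t_0$ we need uniform integrability. Given $t_1>0$, let $\xi=\min\{1,(t_1+1-d_U)_+\}$. Test the eigenvalue equation against $\xi^2\overline{u_j}$ and sum over $j\le N$. This yields
\[
 \sum_{j\le N}\int_U\xi^2|\nabla u_j|^2\lesssim\int_U(\xi^2+|\nabla\xi|^2)\rho_U\lesssim(1+t_1)\lambda^{n-1}.
\]
Moreover, $|\nabla\rho_U|^2\le4\rho_U\sum_{j\le N}|\nabla u_j|^2$. By (b), \eqref{eq:bounded} and \eqref{eq:dist}, the integrand in \eqref{eq:coords} is thus bounded in $L^{2/\gamma}(Y\times(0,t_0))$, where $2/\gamma>1$.

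For $t>0$ we have $\rho_H(r)>0$, because $|h_n(2t)|<1$. Since $K$ in \eqref{eq:good} is arbitrary, the continuity of $f$ shows that the integrand converges almost everywhere to $\zeta(y,\Gamma(y))Q_H^f(r)$. This limit does not depend on $\lambda$, as $2(\rho_H,\nabla\rho_H)(r)=\nu_0\pm\nu_1(t,(y,\Gamma(y)))$. Vitali's convergence theorem, \eqref{eq:bn} and summation over the partition now give \eqref{eq:semigoal}.\qed

\subsection{Proof of Theorem \ref{thm:pointwise}}

Define
\[
 Q_V=\cE_V-c_{x,1}-\kappa(\rho_V-a_n),
\]
so that $Q_{\R^n}=0$. Fix a radial $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. We decompose $|z|^{-s}=\sum_Rw_R(z)$ over $R=1,2,4,\dots$, where
\[
 w_1(z)=|z|^{-s}\psi(z),\qquad w_R(z)=|z|^{-s}\big(\psi(z/R)-\psi(2z/R)\big)\quad(R\ge2).
\]
Then $w_1\in L^1$. For $R\ge2$, $w_R$ is supported in $R/4\le|z|<R$ and $|w_R|\lesssim R^{-s}$.

\begin{lemma}[Exchange multipliers]\label{lem:mult}
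The functions $m_R=\widehat{pw_R}$ satisfy on $[0,1]$
\[
 \norm{m_R}_{L^\infty}\lesssim R^{-s},\qquad
 \norm{m_R'}_{L^\infty}+\norm{m_R''}_{L^1}\lesssim R^{1-s},\qquad
 2\sum_Rm_R(1)=\kappa.
\]
\end{lemma}

\begin{proof}
The function $m_1$ is smooth, because $pw_1$ is integrable with compact support. For $R\ge2$ we have $w_R=R^{-s}v(\cdot/R)$ with a fixed $v\in C_c^\infty$. Since $\widehat p=\chi_{B_1}$,
\[
 m_R^{(j)}(\mu)=\frac{R^{j-s}}{(2\pi)^n}\int_{B_R(Rk)}\partial_1^j\widehat v(\xi)\dd\xi,\qquad k=(\mu,0,\dots,0).
\]
For $j=0$ this is $\cO(R^{-s})$. For $j\ge1$ the integrand is a Schwartz function with integral zero, and $B_R(Rk)\supset B_{R(1-\mu)}$. Hence $|m_R^{(j)}(\mu)|\lesssim R^{j-s}(1+R(1-\mu))^{-2}$, which proves the second bound.

By \eqref{eq:decay} and dominated convergence, $\sum_Rm_R(1)=\int p\,j_n|z|^{-s}\dd z$. The function $p_\mu(z)=\mu^np(\mu z)$ satisfies $\partial_\mu p_\mu(z)=na_n\mu^{n-1}j_n(\mu z)$ and $\int p_\mu^2|z|^{-s}\dd z=c_{x,1}\mu^{n+s}$. By \eqref{eq:decay} we may differentiate under the integral at $\mu=1$. We obtain $2na_n\int p\,j_n|z|^{-s}\dd z=(n+s)c_{x,1}$, which is the last claim.
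\end{proof}

We prove the main estimate for both kinds of model. The half-space case will be needed for polytopes.

\begin{proposition}[Cancellation of the leading error]\label{prop:key}
Let $r\in U$ and $D\ge6$, and suppose that $U\cap B_D(r)=M\cap B_D(r)$. With $d=\min\{D,d_U(r)\}$,
\[
 |Q_U(r)-Q_M(r)|\lesssim D^{-1}(1+d)^{-\theta}.
\]
The constant depends only on $n$, $s$ and $\theta$.
\end{proposition}

\begin{proof}
Translate so that $r=0$. Let $u_V=P_V(\cdot,0)$ and $Z=u_U-u_M$. By Lemma~\ref{lem:mult},
\[
 Q_U(0)-Q_M(0)=\sum_RI_R,\qquad I_R=\int\big(|u_U|^2-|u_M|^2\big)w_R-2m_R(1)Z(0).
\]

\emph{A bound for all scales.} We have $\big||u_U|^2-|u_M|^2\big|\le2|u_M||Z|+|Z|^2$. The explicit formula for $P_M$ gives $|u_M(z)|\lesssim(1+|z|)^{-(n+1)/2}$, so the $L^2$ norm of $u_M$ on $|z|\ge R/4$ is $\cO(R^{-1/2})$. We use the first two bounds in \eqref{eq:Z} for $R\ge2$, and the third for $R=1$. This gives
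\begin{equation}\label{eq:far}
 \int\big||u_U|^2-|u_M|^2\big|\,|w_R|\lesssim R^{-s}D^{-1}.
\end{equation}
As $|m_R(1)Z(0)|\lesssim R^{-s}D^{-1}$, we conclude that $|I_R|\lesssim R^{-s}D^{-1}$. This proves the proposition if $d<6$.

\emph{A better bound for small scales.} Let $d\ge6$ and $R\le d$, so that $B_d\subset U\cap M$. The function $Z_0=u_U-p$ satisfies \eqref{eq:Z} with $d$ in place of $D$. Since $p$ is real,
\[
 |u_U|^2-|u_M|^2=2p\re Z+2\re(\overline{Z_0}Z)-|Z|^2.
\]
By \eqref{eq:Z} and $d\le D$, the last two terms contribute $\cO(R^{1-s}(Dd)^{-1})$ to $I_R$. For the first term we apply Lemma~\ref{lem:mean} to the radial function $pw_R$, which gives
\[
 \int Z\,p\,w_R=[m_R]_U(0,0)-[m_R]_M(0,0).
\]
The remaining part of $I_R$ is therefore $2([G]_U(0,0)-[G]_M(0,0))$, with $G=m_R-m_R(1)$. Now $G(1)=0$, so \eqref{eq:riesz} and Lemma~\ref{lem:mult} bound this part by $\cO(R^{1-s}D^{-2})$. Thus $|I_R|\lesssim R^{1-s}(Dd)^{-1}$.

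Finally, since $\theta\le s$ and $0<\theta<1$,
\[
 \sum_R|I_R|\lesssim D^{-1}\sum_RR^{-\theta}\min\{1,R/d\}\lesssim D^{-1}d^{-\theta}.\qedhere
\]
\end{proof}

If $d_U(r)\ge6$, take $M=\R^n$ and $D=d_U(r)$. Otherwise use \eqref{eq:bounded}. In both cases
\begin{equation}\label{eq:majorant}
 |Q_U(r)|\lesssim(1+d_U(r))^{-1-\theta}.
\end{equation}
For $N=N(\lambda)$, this is Theorem~\ref{thm:pointwise} after rescaling.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:gga}}

In a half-space, $Q_H(r)$ depends only on $t=d_H(r)$. We denote it by $q(t)$.

\begin{lemma}[Half-space profile]\label{lem:profile}
We have $|q(t)|\lesssim(1+t)^{-1-\theta}$ and $\int_0^\infty q(t)\dd t=c_{x,2}-\kappa b_n$.
\end{lemma}

\begin{proof}
The function $q$ is bounded. For $t\ge6$, take for $U$ a large cube in $H$, with one face in $\partial H$ centred at the foot of $r$. Apply Proposition~\ref{prop:key} with $M=\R^n$ and $D=t$, and then with $M=H$ and $D$ comparable to the side length. We get $|q(t)|\lesssim t^{-1-\theta}+D^{-1}$, and we let $D\to\infty$.

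For $H=\{r_n>0\}$, the substitution $z=r-r'$ gives
\[
 \cE_H(r)-c_{x,1}=-\int_{z_n>t}\frac{p(z)^2}{|z|^s}\dd z
 +\int_{z_n<t}p(z',2t-z_n)\frac{p(z',2t-z_n)\pm2p(z)}{|z|^s}\dd z.
\]
Integrate over $t>0$. The first term gives $c_{FS}$. In the second, $w=2t-z_n$ runs over $(|z_n|,\infty)$, and we get $c_{BL}$. Fubini's theorem applies by \eqref{eq:decay}, which implies $\int_{|z_n|}^\infty|p(z',w)|\dd w\lesssim(1+|z|)^{-(n-1)/2}$. We conclude with \eqref{eq:bn}.
\end{proof}

We now estimate
\[
 \mathcal R=\lambda^{1-n}\int_UQ_U-(c_{x,2}-\kappa b_n)|\partial\Omega|.
\]
By \eqref{eq:majorant}, the interior member of the partition contributes $\cO(\lambda^{-\theta})$. For the other members we use \eqref{eq:coords} and
\[
 \int_0^\infty\big|\zeta(r/\lambda)-\zeta(y,\Gamma(y))\big|\,|q(t)|\dd t
 \lesssim\int_0^\infty\frac{\min\{1,t/\lambda\}}{(1+t)^{1+\theta}}\dd t\lesssim\lambda^{-\theta}.
\]
With Lemma~\ref{lem:profile}, this shows that
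\begin{equation}\label{eq:R}
 |\mathcal R|\lesssim\lambda^{-\theta}+\sum_\zeta\int_Y\int_0^\infty\Psi(y,t)\dd t\dd y,\qquad
 \Psi(y,t)=\zeta(r/\lambda)\,|Q_U(r)-q(t)|.
\end{equation}
By \eqref{eq:dist}, \eqref{eq:majorant} and Lemma~\ref{lem:profile},
\begin{equation}\label{eq:Psi}
 \Psi(y,t)\lesssim(1+t)^{-1-\theta}.
\end{equation}
Let $K$ be large. If $y$ is good, then \eqref{eq:good} gives $\Psi\lesssim1/K$ for $1/K\le t\le K^{1/2}$. Using \eqref{eq:Psi} for all other $(y,t)$, we obtain
\begin{equation}\label{eq:RK}
 |\mathcal R|\lesssim\lambda^{-\theta}+K^{-\theta/2}+\sum_\zeta|\{y\in Y:y\text{ is not good}\}|.
\end{equation}
Letting first $\lambda\to\infty$ and then $K\to\infty$, we find that $\mathcal R\to0$.

By scaling, $\int_U\cE_U=\lambda^{-s}E_x^{(N)}$ and $\int_U\rho_U=N$. The definition of $\mathcal R$ thus reads
\begin{equation}\label{eq:master}
 E_x^{(N)}=c_{x,1}|\Omega|\lambda^{n+s}+\kappa\lambda^s\big(N-a_n|\Omega|\lambda^n\big)
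 +\big((c_{x,2}-\kappa b_n)|\partial\Omega|+\mathcal R\big)\lambda^{n-1+s}.
\end{equation}
For $N=N(\lambda)$ this is \eqref{eq:mainlambda}. The equivalence of \eqref{eq:corso} and \eqref{eq:weyl} follows because $\kappa>0$.

For \eqref{eq:mainN}, take $\lambda=\lambda_N$. By \eqref{eq:bounded} and \eqref{eq:Z}, $|\rho_U-a_n|\lesssim(1+d_U)^{-1}$. Integrating gives $N=a_n|\Omega|\lambda^n+\cO(\lambda^{n-1}\log\lambda)$, so $\lambda=\Lambda+\cO(\log\Lambda)$. The first two terms of \eqref{eq:master} add up to
\[
 c_{x,1}|\Omega|\Big(\frac{n+s}n\lambda^s\Lambda^n-\frac sn\lambda^{n+s}\Big).
\]
This function of $\lambda$ is stationary at $\lambda=\Lambda$, where it equals $c_{x,1}|\Omega|\Lambda^{n+s}$. Hence \eqref{eq:mainN} holds with remainder
\begin{equation}\label{eq:remN}
 \cO\big(|\mathcal R|\Lambda^{n-1+s}+\Lambda^{n-2+s}\log^2\Lambda\big).
\end{equation}
This proves Theorem~\ref{thm:main}.\qed

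\begin{proof}[Proof of Corollary~\ref{cor:gga}]
Let $f(a,b)=c_xa^{4/3}F_x(|b|/a^{4/3})$ for $a>0$, and $f(0,b)=0$. It satisfies the hypotheses of Theorem~\ref{thm:semilocal} with $\alpha=\gamma=1$, and $E_x^{\rm GGA}[\rho_\lambda]=-\lambda F(\lambda)$ by scaling. Since $2a_3=1/(3\pi^2)$, we have $f(\nu_0)=c_{x,1}$ and $2c_f=\frac43c_{x,1}/a_3=\kappa$. Theorems~\ref{thm:main} and \ref{thm:semilocal} therefore give
\[
 E_x(\lambda)+E_x^{\rm GGA}[\rho_\lambda]=\big(c_{x,2}|\partial\Omega|-c(f,\Omega)\big)\lambda^3+o(\lambda^3).
\]
If $I$ is the integral in \eqref{eq:constraint}, then $c(f,\Omega)=-\frac12c_{x,1}|\partial\Omega|I$. By \eqref{eq:constants}, the coefficient of $\lambda^3$ vanishes exactly when $I=\frac\pi3(1+2\log2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:remainder}}

By \eqref{eq:master} and \eqref{eq:remN}, it suffices to prove $\mathcal R=\cO(\lambda^{-\delta})$.

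\emph{(i) Polytopes.} We can choose $\Gamma$ affine on each component of $\R^{n-1}\setminus\Sigma$, where $\Sigma$ is a finite union of hyperplanes of $\R^{n-1}$. Put $D=\lambda\min\{c_0,\dist(y,\Sigma)\}$. If $\zeta(r/\lambda)\ne0$, then $U\cap B_D(r)=H\cap B_D(r)$. For $D\ge6$ and $t\le D$, Proposition~\ref{prop:key} and \eqref{eq:dist} give $\Psi\lesssim D^{-1}(1+t)^{-\theta}$. In all other cases we use \eqref{eq:Psi}. It follows that $\int_0^\infty\Psi\dd t\lesssim D^{-\theta}$. Since $\theta<1$, we have $\int_YD^{-\theta}\dd y\lesssim\lambda^{-\theta}$. Now \eqref{eq:R} gives the claim.

\emph{(ii) Convex and $C^{1,\alpha}$ domains.} We can choose $\Gamma$ convex, respectively of class $C^{1,\alpha}$, on all of $\R^{n-1}$. We claim that
\begin{equation}\label{eq:flat}
 \int_Y\beta(y,l)\dd y\lesssim l^{1+\alpha},\qquad0<l\le1.
\end{equation}
This is clear in the $C^{1,\alpha}$ case. In the convex case, $h\mapsto\Gamma(y+h)-\Gamma(y)-\nabla\Gamma(y)\cdot h$ is convex and nonnegative. On the cube $[-l,l]^{n-1}$ it is therefore bounded by the sum of its values at the vertices. The linear terms cancel in this sum, so
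\[
 \beta(y,l)\le\sum_{h\in\{-l,l\}^{n-1}}\big(\Gamma(y+h)-\Gamma(y)\big).
\]
Integrate against a function $\xi\in C_c^\infty$ with $\xi\ge\chi_Y$. The right-hand side becomes $\int\Gamma(y)\sum_h(\xi(y-h)-\xi(y))\dd y=\cO(l^2)$. This proves \eqref{eq:flat}.

Now choose $K$ so that $T=K^{4n+10}=\lambda^{\alpha/10}$. By \eqref{eq:flat} and Chebyshev's inequality, the points that are not good have measure $\lesssim T^7\lambda(T/\lambda)^{1+\alpha}\le T^{-1}$. So \eqref{eq:RK} gives $|\mathcal R|\lesssim K^{-\theta/2}=\lambda^{-\alpha\theta/(80n+200)}$.

\emph{(iii) Periodic BCs.} Lemma~\ref{lem:local} holds for a period cell and $M=\R^n$, because the free wave has compact support in the cell. Hence Propositions~\ref{prop:exact} and \ref{prop:key} with $M=\R^n$ hold for every period cell, with the same proofs.

Fix $r\in U$ and put $d=d_U(r)$. Let $u$ be the periodic extension of $P_U(\cdot,r)$, and let $w=|\cdot-r|^{-s}$. Let $U'$ be the translate of $U$ centred at $r$. It contains a ball $B_D(r)$ with $D\gtrsim\lambda$. Applied to $U'$, the two propositions give $\rho_U(r)=a_n+\cO(\lambda^{-1})$ and $Q_{U'}(r)=\cO(\lambda^{-1-\theta})$. The first of these replaces the heat kernel bound in \eqref{eq:bounded}. Next,
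\[
 Q_U(r)=Q_{U'}(r)-\int_{U'\setminus U}|u|^2w+\int_{U\setminus U'}|u|^2w.
\]
Sum \eqref{eq:far} for $U'$ over $R\ge d$. This shows that the first integral equals
\[
 \int_{\R^n\setminus U}p(\cdot-r)^2w+\cO\big(\lambda^{-1}(1+d)^{-s}\big).
\]
The second integral is $\lesssim\lambda^{-s}\int_{U\setminus B_D(r)}|u|^2\lesssim\lambda^{-s}(1+d)^{-1}$. Here we used \eqref{eq:decay} and the first bound in \eqref{eq:Z} for $U$ if $d\ge6$, and \eqref{eq:bounded} otherwise. As $1+d\lesssim\lambda$, all three errors are $\cO(\lambda^{-\theta}(1+d)^{-1})$. Integrating over $r$, we find
\[
 \int_UQ_U=-\int_{\R^n}\frac{p(z)^2}{|z|^s}\,|U\setminus(U+z)|\dd z+\cO(\lambda^{n-1-\theta}\log\lambda).
\]
Let $v_1,\dots,v_n$ span $\Omega$, and write $z=\lambda\sum_it_iv_i$. Then
\begin{align*}
 |U\setminus(U+z)|&=|U|\Big(1-\prod_i(1-|t_i|)_+\Big)\\
 &=\frac{\lambda^{n-1}}2\int_{\partial\Omega}|z\cdot\mathbf n|\dd\cH^{n-1}+\cO\big(\lambda^{n-1}|z|\min\{1,|z|/\lambda\}\big).
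\end{align*}
By rotation invariance of $p$ and \eqref{eq:decay},
\[
 \lambda^{1-n}\int_UQ_U=c_{FS}|\partial\Omega|+\cO(\lambda^{-\theta}\log\lambda).
\]
Choosing $\theta>\delta$ completes the proof.\qed

\appendix
\section{Two standard lemmas}\label{sec:appendix}

We include short proofs of finite propagation speed (cf.\ \cite{CGT}) and of the Agmon--H\"ormander trace estimate \cite{AH}, in the forms used above.

\begin{lemma}[Finite speed of propagation]\label{lem:speed}
Let $V$ be open, with Dirichlet or Neumann BCs, and let $g\in C_c^\infty(V\cap B_R(r))$. Then $v(t)=\cos(tA_V)g$ vanishes outside $\overline{B_{R+|t|}(r)}$.
\end{lemma}

\begin{proof}
For $a,L>0$, let $\psi=\min\{\dist(\cdot,B_R(r)),L\}$ and $E(t)=\int_Ve^{a\psi}(|\partial_tv|^2+|\nabla v|^2)$. Testing the wave equation against $e^{a\psi}\overline{\partial_tv}$ gives
\[
 E'(t)=-2a\re\int_Ve^{a\psi}\,\overline{\partial_tv}\,\nabla\psi\cdot\nabla v.
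\]
Hence $|E'|\le aE$ and $E(t)\le e^{a|t|}\norm{\nabla g}^2$. Letting $a\to\infty$, we see that $\partial_tv(t)=0$ where $\psi>|t|$. Integrate in time and let $L\to\infty$.
\end{proof}

\begin{lemma}[Trace estimate]\label{lem:trace}
Let $M$ be a model and let $g\in L^2(M)$ be supported in a ball of radius $R$. For every bounded Borel function $G\ge0$,
\[
 \inner{g,G(A_M)g}\le C_nR\,\norm g^2\int_0^\infty G(\mu)\dd\mu.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:images} and Cauchy--Schwarz, it suffices to treat $M=\R^n$. In polar coordinates, the claim then follows from the bound
\[
 \int_{|k|=\mu}|\widehat g|^2\dd\cH^{n-1}\lesssim R\norm g^2\qquad\text{for all }\mu>0.
\]
To prove it, cover the sphere by the $2n$ caps on which one coordinate is at least $\mu/\sqrt n$ or at most $-\mu/\sqrt n$. Each cap is a graph over a subset of a coordinate hyperplane, with surface element at most $\sqrt n$. For the last coordinate, say, Cauchy--Schwarz in $r_n$ and Plancherel's theorem in the other variables give $\int\sup_{k_n}|\widehat g(k',k_n)|^2\dd k'\lesssim R\norm g^2$.
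\end{proof}

\end{document}
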